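\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\kP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lpi}{\underline\pi}
\newcommand{\upi}{\overline\pi}

\title[Hedging American options under model uncertainty]{Hedging American options under model uncertainty: duality without regularity assumptions, and sharp duality gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

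\begin{document}

\begin{abstract}
We study semi-static hedging of American options in the non-dominated discrete time market of Bouchard and Nutz. Assuming only (strict) absence of arbitrage and semianalytic payoffs, we prove the sub- and super-hedging dualities and show that both prices are attained by Borel strategies. The option may be divisible or indivisible, and the hedging instruments may themselves be American. This removes the integrability and measurability hypotheses of Bayraktar, Huang and Zhou, and the boundedness, continuity and compactness hypotheses of Bayraktar and Zhou. We then determine how large the two known duality gaps can be. For payoffs in $[0,1]$ the largest gap is $(1-1/n)^n$. For sub-hedging, $n$ is the number $T$ of exercise dates. For super-hedging with $e$ European options, $n=\min\{T,e+1\}$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the buyer and the seller of an American option in the quasi-sure framework of \cite{BN}, where stocks are traded dynamically and finitely many options are traded statically. Bayraktar, Huang and Zhou \cite[Theorems 2.1 and 3.1]{BHZ} gave dual formulas for the sub- and super-hedging prices in this market. Their optimal strategies exist when the expected payoffs are bounded uniformly over all martingale measures. On the buyer's side they also need certain iterated nonlinear conditional expectations to be Borel, although such functions are in general only semianalytic. Their examples exhibit two gaps. The supremum and the infimum in the buyer's formula need not commute, and the seller's price can exceed every calibrated model price.

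Later work has mostly concerned the seller. The second gap, first observed by Neuberger, closes when richer filtrations are admitted \cite{HN}. Aksamit, Deng, Ob{\l}\'oj and Tan \cite{ADOT} proved a super-hedging duality for upper-semianalytic payoffs on an enlarged space. Under the hypotheses of \cite{BHZ}, the seller's price is a supremum over finite mixtures of models \cite{BZ17}. See \cite{GO,Ro} for continuous time. On the buyer's side, Bayraktar and Zhou \cite{BZ16,BZ19} allowed American options to be exercised in pieces and to serve as hedging instruments, and obtained a fundamental theorem of asset pricing (FTAP) and hedging dualities. Under model uncertainty they need bounded payoffs, continuity, and a weakly compact set of martingale measures. Misirpashayev \cite{Mi} recently showed that the first gap vanishes for convex payoffs when all marginals of the stock are given.

In the first part of our results these additional hypotheses are removed. Theorem \ref{t:sub} gives the sub-hedging dualities for indivisible and divisible options, Theorem \ref{t:ftap} the FTAP, and Theorem \ref{t:sup} the super-hedging duality. Every finite price is attained, and all exercise rules and stock positions can be taken Borel. Even for a European claim, the hedge constructed in \cite{BN} is only universally measurable. Examples \ref{e:lsa} and \ref{e:sna} show that the semianalyticity and the strictness of no-arbitrage cannot be dropped.

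In the second part we measure the two gaps. Theorems \ref{t:gap1} and \ref{t:gap2} bound each price in terms of its counterpart, and both bounds are attained at every price level. We know of no earlier bounds of this kind. Both involve the function from the prophet inequality of Hill and Kertz \cite{HK}.

The main tool is Proposition \ref{p:red}. It says that a position which cannot be hedged quasi-surely already fails in a single model, and that a position which can be hedged has a Borel hedge. It needs no convexity, and so covers indivisible options. For European claims, a reduction to single priors was obtained by Blanchard and Carassus \cite{BC}. Clerico \cite{Cl} used the separation theorems of Lusin and Novikov to select dominating hyperplanes in a Borel way, and suggested applying this to one-step super-hedging. Our selection lemma uses the same separation idea. We also borrow the normalization argument of \cite{KS}, the compactness of liquidating strategies and the passage from FTAP to duality from \cite{BZ16}, and the enlargement from \cite{ADOT}. We do not treat infinitely many hedging options, nor the discretization results of \cite[Section 4]{BHZ}.

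Sections 2 and 3 deal with sub- and super-hedging, respectively. Section 4 proves Proposition \ref{p:red}. The appendix contains the descriptive set theory. We first fix the notation.

\subsection{Notation}\label{s:not}

Let $\Omega_1$ be a Polish space, $\Omega_t=\Omega_1^t$ for $t=0,\dots,T$, and $\Omega=\Omega_T$. Let $\cF_t$ be the universal completion of the Borel $\sigma$-field of $\Omega_t$; adaptedness refers to $(\cF_t)$. For $t<T$ and $\omega\in\Omega_t$, let $\cP_t(\omega)$ be a nonempty convex subset of the set $\kP(\Omega_1)$ of probability measures, and assume that $\cP_t$ has an analytic graph. The set $\cP$ consists of the products $P_0\otimes\dots\otimes P_{T-1}$ of universally measurable selectors. A property holds quasi-surely (q.s.) if it holds $P$-a.s.\ for all $P\in\cP$, and a set is polar if it is q.s.\ avoided. We write $Q\lll\cP$ if $Q\ll P$ for some $P\in\cP$. These $Q$ form a convex set, since two elements of $\cP$ are dominated by the product of their averaged kernels. A function $f$ is lower-semianalytic (l.s.a.) if all the sets $\{f<c\}$ are analytic, and upper-semianalytic (u.s.a.) if $-f$ is l.s.a. We write $|\cdot|$ for the sup norm and $B_\omega$ for the section of a set $B$.

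The exercise dates are $1,\dots,T$. Exercise at time $0$, as in \cite{BHZ}, is covered by inserting a first period in which nothing happens. Let $\cT'$ be the set of $(\cF_t)$-stopping times with values in $\{1,\dots,T\}$, and $\cT\subset\cT'$ the set of stopping times of the raw Borel filtration. Let $\cL$ be the set of \emph{liquidating strategies}, that is, of adapted processes $\eta\ge0$ with $\eta_1+\dots+\eta_T=1$. For a payoff stream $Y=(Y_1,\dots,Y_T)$ put $\eta(Y)=\sum_t\eta_tY_t$.

The market contains the following assets.
\begin{itemize}
\item Stocks with Borel prices $S_t:\Omega_t\to\R^d$, traded dynamically.
\item European options with Borel payoff $g:\Omega\to\R^e$, which can be bought or sold at time $0$ for the price $0$.
\item Divisible American options $G^1,\dots,G^M$, which can be bought at time $0$. Their payoffs net of price, $G^j_t:\Omega\to\R$, are l.s.a.
\end{itemize}
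The market of \cite{BHZ} is the case $d=1$, $M=0$. Payoff streams need not be adapted unless we say so. A stream that does not depend on $t$ is a European claim, so bid-ask spreads are included. Short positions in American options are covered by Remark \ref{r:short}.

A \emph{strategy} $\sigma=(H,h,b,\eta)$ consists of an adapted $\R^d$-valued process $H$, a static part $(h,b)\in\R^e\times\R^M_+$, and $\eta\in\cL^M$. Its outcome is
\[
X^\sigma=(H\cdot S)_T+hg+\sum_{j=1}^Mb_j\eta^j(G^j),\qquad (H\cdot S)_t=\sum_{s<t}H_s\Delta S_{s+1},
\]
where $\Delta S_{s+1}=S_{s+1}-S_s$. It is \emph{Borel} if each $H_t$ and $\eta_t$ is a Borel function on $\Omega_t$. As in \cite{BZ16}, \emph{strict no-arbitrage} (SNA) means that, for some $\delta>0$ and all $\sigma$,
\[
X^\sigma+\delta\textstyle\sum_jb_j\ge0\ \text{ q.s.}\quad\text{implies}\quad X^\sigma+\delta\sum_jb_j=0\ \text{ q.s.}
\]
For $M=0$ this is exactly the condition NA$(\cP)$ of \cite{BN,BHZ}.

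The option to be hedged has real-valued payoffs $\Phi_t:\Omega\to\R$. Fix a finite universally measurable $\varphi\ge1$ such that $|S_t|$, $|g|$, $|G^j_t|$ and $|\Phi_t|$ are bounded by a multiple of $\varphi$. Let $\cM$ be the set of $Q\lll\cP$ under which $S$ is a martingale and $E_Q[\varphi]<\infty$. The weight $\varphi$ places no restriction on the market; it only makes all expectations well defined. Put
\[
v_Q(Y)=\sup_{\tau\in\cT}E_Q[Y_\tau],\qquad
\cQ=\{Q\in\cM:\ E_Q[g]=0,\ v_Q(G^j)<0\text{ for all }j\}.
\]
Every element of $\cT'$ agrees $Q$-a.s.\ with an element of $\cT$. Moreover $\eta(Y)=\int_0^1Y_{\tau_u}\,du$ with $\tau_u=\min\{t:\eta_1+\dots+\eta_t\ge u\}$. Hence $v_Q(Y)=\sup_{\eta\in\cL}E_Q[\eta(Y)]$.

We use three known facts.
\begin{enumerate}
\item[(F1)] If the stocks alone satisfy NA$(\cP)$, then each $P\in\cP$ is dominated by a martingale measure $Q\lll\cP$ \cite[Theorem 5.1]{BN}.
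\item[(F2)] Let the stocks be free of arbitrage under a single measure $R$. Then the set $\cM_R$ of martingale measures $Q\sim R$ with $E_Q[\varphi]<\infty$ is nonempty. If $\xi/\varphi$ is bounded and $E_Q[\xi]\ge0$ for all $Q\in\cM_R$, then $\xi+(H\cdot S)_T\ge0$ $R$-a.s.\ for some $H$. This is the classical FTAP and super-hedging theorem, and the case $\cP=\{R\}$ of \cite[Theorem 5.1]{BN}.
\item[(F3)] If $S$ is a local martingale and $(H\cdot S)_T^-$ is integrable, then $H\cdot S$ is a martingale \cite{JS}.
\end{enumerate}
By (F3), if $Q\in\cM$ and $X^\sigma$ is bounded below by a $Q$-integrable variable, then
\begin{equation}\label{weak}
E_Q[X^\sigma]\le hE_Q[g]+\sum_jb_jv_Q(G^j).
\end{equation}
The right side is nonpositive when $Q\in\cQ$.

\section{Sub-hedging duality}

The sub-hedging prices of the indivisible and of the divisible option are
\begin{align*}
\lpi(\Phi)&=\sup\{x\in\R:\ \Phi_\tau+X^\sigma\ge x\text{ q.s.\ for some $\sigma$ and }\tau\in\cT'\},\\
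\lpi^*(\Phi)&=\sup\{x\in\R:\ \zeta(\Phi)+X^\sigma\ge x\text{ q.s.\ for some $\sigma$ and }\zeta\in\cL\}.
\end{align*}
Our main result is the following.

\begin{theorem}\label{t:sub}
Assume SNA, and let each $\Phi_t$ be l.s.a. Then
\begin{equation}\label{dual}
\lpi(\Phi)=\max_{\tau\in\cT}\inf_{Q\in\cQ}E_Q[\Phi_\tau],\qquad
\lpi^*(\Phi)=\inf_{Q\in\cQ}\sup_{\tau\in\cT}E_Q[\Phi_\tau],
\end{equation}
and both prices lie in $[-\infty,\infty)$. If $\lpi(\Phi)$ is finite, it is attained by a Borel strategy and some $\tau\in\cT$. If $\lpi^*(\Phi)$ is finite, it is attained by a Borel strategy and a Borel $\zeta\in\cL$.
\end{theorem}

In particular, admitting only raw stopping times, as \cite{BHZ} does, leaves the price unchanged. Along the way we obtain the FTAP.

\begin{theorem}\label{t:ftap}
SNA holds if and only if every $P\in\cP$ is dominated by some $Q\in\cQ$.
\end{theorem}

A \emph{position} is a vector $z=(x,h,b,\lambda)\in\R\times\R^e\times\R_+^M\times\R_+$. It is \emph{feasible} if some strategy $\sigma$ with static part $(h,b)$ and some $\tau\in\cT'$ satisfy
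\begin{equation}\label{feas}
x+X^\sigma+\lambda\Phi_\tau\ge0\quad\text{q.s.}
\end{equation}
It is \emph{$R$-feasible} if this can be achieved $R$-a.s. Both properties are invariant under multiplication by positive scalars. The next result is proved in Section 4.

\begin{proposition}\label{p:red}
Let each $\Phi_t$ be l.s.a., and let the stocks alone satisfy NA$(\cP)$. There are probability measures $R^m\lll\cP$, $m\ge1$, under each of which the stocks are free of arbitrage, with the following property. If $m_i\to\infty$, $z_i$ is $R^{m_i}$-feasible and $z_i\to z$, then $z$ is feasible, and \eqref{feas} holds with a Borel $\sigma$ and some $\tau\in\cT$.
\end{proposition}

A feasible position is $R^m$-feasible for every $m$. So the set of feasible positions is closed, and each of them has a Borel hedge.

If a European option can be replicated q.s.\ by the stocks and the other European options, deleting it changes neither the outcomes nor, by (F3), the set $\cQ$. In the proofs of Theorems \ref{t:sub} and \ref{t:ftap} we delete such options one at a time until none is left. Then SNA implies
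\begin{equation}\label{N}
X^\sigma\ge0\ \text{q.s.}\quad\Longrightarrow\quad (h,b)=0\ \text{ and }\ X^\sigma=0\ \text{q.s.}
\end{equation}

\begin{lemma}\label{l:ftap}
If \eqref{N} holds, then every $P\in\cP$ is dominated by some $Q\in\cQ$.
\end{lemma}

\begin{proof}
There is an $m$ such that no position $(0,h,b,0)\ne0$ is $R^m$-feasible. Otherwise, normalizing and applying Proposition \ref{p:red} to a convergent subsequence, we would find a feasible $(0,h,b,0)$ of norm one, contrary to \eqref{N}.

By (F1), choose a martingale measure $Q^0\lll\cP$ that dominates $P$, and put $R=(R^m+Q^0)/2\lll\cP$. The stocks are free of arbitrage under $R$. By (F2) and the convexity of $Q\mapsto v_Q(G^j)$, the set
\[
K=\{(E_Q[g],w)\in\R^e\times\R^M:\ Q\in\cM_R,\ w_j>v_Q(G^j)\text{ for all }j\}
\]
is nonempty and convex. It suffices to show that $0\in K$.

If not, some $(h,b)\neq0$ has a nonnegative inner product with every point of $K$. Then $b\ge0$ and
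\[
\inf_{Q\in\cM_R}\ \sup_{\eta\in\cL^M}E_Q\Big[hg+\sum_jb_j\eta^j(G^j)\Big]\ge0 .
\]
Modulo $R$-null sets, $\cL^M$ is convex and weak$^*$ compact in $L^\infty(R)$. The expectation is affine in $Q$ and in $\eta$. It is weak$^*$ continuous in $\eta$, because $G^j_t\,dQ/dR\in L^1(R)$. By the minimax theorem \cite{Fan}, a single $\eta$ makes the expectation nonnegative for all $Q\in\cM_R$. By (F2), $(0,h,b,0)$ is $R$-feasible, hence $R^m$-feasible. This contradicts the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ftap}]
Lemma \ref{l:ftap} gives one direction. For the other, fix $Q^*\in\cQ$ and $\delta>0$ with $v_{Q^*}(G^j)\le-2\delta$ for all $j$. Let $X^\sigma+\delta\sum_jb_j\ge0$ q.s. Given $P\in\cP$, take $Q\in\cQ$ with $P\ll Q$. By \eqref{weak}, this variable has nonpositive mean under $(Q+Q^*)/2$. Hence it vanishes $P$-a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sub}]
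\textbf{Step 1: the divisible option.} Let $x=\inf_{Q\in\cQ}v_Q(\Phi)$. Since $\cQ\ne\emptyset$ we have $x<\infty$, and \eqref{weak} gives $\lpi^*(\Phi)\le x$. Assume $x>-\infty$, and add the American option $G^{M+1}=\Phi-x$ to the market.

If no pair $(\sigma,\zeta)$ satisfied $\zeta(\Phi)+X^\sigma\ge x$ q.s., then \eqref{N} would hold in the new market. Lemma \ref{l:ftap} would give $Q\in\cQ$ with $v_Q(\Phi)<x$, which is absurd. So such a pair exists. Proposition \ref{p:red}, applied in the new market, lets us take it Borel.

\textbf{Step 2: the indivisible option.} For $\tau\in\cT$ the function $\Phi_\tau$ is l.s.a. Applying Step 1 to the stream that equals $\Phi_\tau$ at every date, we get
\begin{equation}\label{low}
\inf_{Q\in\cQ}E_Q[\Phi_\tau]\le\lpi(\Phi)\le\lpi^*(\Phi)<\infty.
\end{equation}
This settles the case $\lpi(\Phi)=-\infty$. Otherwise take feasible positions $(-x_i,h_i,b_i,1)$ with $x_i\to\lpi(\Phi)$. If $(h_i,b_i)$ were unbounded, we could divide by its norm and pass to a limit along a subsequence. By closedness, this would give a feasible $(0,h,b,0)$ of norm one, contrary to \eqref{N}.

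So a subsequence converges, and Proposition \ref{p:red} yields a Borel $\sigma$ and $\tau^*\in\cT$ with $\Phi_{\tau^*}+X^\sigma\ge\lpi(\Phi)$ q.s. By \eqref{weak}, $E_Q[\Phi_{\tau^*}]\ge\lpi(\Phi)$ for all $Q\in\cQ$. Together with \eqref{low}, this completes the proof.
\end{proof}

In the next two examples $T=2$, the stock is constant, and all laws on the paths described are allowed.

\begin{example}\label{e:lsa}
We cannot replace ``l.s.a.''\ by ``universally measurable''. Let $e=M=0$, $\Omega_1=[0,1]$, and let $B\subset[0,1]$ be analytic but not Borel. Put $\Phi_1=1_B(\omega_1)$ and $\Phi_2=1-\Phi_1$. Then $\lpi(\Phi)=1$, whereas every $\tau\in\cT$ earns $0$ on some path.
\end{example}

\begin{example}\label{e:sna}
When $M\ge1$, we cannot take $\delta=0$ in SNA. Let the first period reveal $k\in\mathbb N$ and the second a sign $y=\pm1$. Put $g=ky-1$, $G_1=0$ and $G_2=y$. An outcome has the form $(hk+b\eta_2(k))y-h$. It is nonnegative only if $|hk+b\eta_2(k)|\le-h$ for all $k$. This forces $h=0$ and a zero outcome, so there is no arbitrage and $\lpi(0)=0$. However, $v_Q(G)\le0$ implies $E_Q[y\,|\,k]\le0$, and so $E_Q[g]\le-1$. Thus no calibrated measure exists, even with weak inequalities.
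\end{example}

\subsection{The cost of exchanging the supremum and the infimum}

By \eqref{dual}, the minimax gap in \cite[Example 2.1]{BHZ} equals $\lpi^*(\Phi)-\lpi(\Phi)$. To bound it, define for $n\ge1$ and $v\in[0,1]$
\begin{equation}\label{f}
f_n(v)=\min_{0\le p\le1}\{p^n+n(1-p)v\}.
\end{equation}
Thus $f_1(v)=v$, and $f_n(v)=nv-(n-1)v^{n/(n-1)}$ for $n\ge2$. The maximum of $f_n(v)-v$ is $(1-1/n)^n$, which increases to $\exp(-1)$.

\begin{theorem}\label{t:gap1}
Assume SNA, and let $\Phi$ be adapted and l.s.a.
\begin{enumerate}
\item[(i)] If $e=M=0$, then $\lpi(\Phi)=\lpi^*(\Phi)$.
\item[(ii)] If $0\le\Phi\le1$, then
\begin{equation}\label{gap1}
1-f_T\big(1-\lpi^*(\Phi)\big)\le\lpi(\Phi)\le\lpi^*(\Phi).
\end{equation}
\item[(iii)] For every $T$ and $x\in(0,1)$ there is a market with $e=1$, $M=0$ and $\lpi^*(\Phi)=x$ in which the first inequality in \eqref{gap1} is an equality.
\end{enumerate}
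In particular, the largest possible gap for payoffs in $[0,1]$ is $(1-1/T)^T$.
\end{theorem}

Part (i) is the exchange result of \cite[Section 2.1]{BHZ} without its measurability hypothesis.

\begin{proof}
For (i) and (ii) we may assume that $x=\lpi^*(\Phi)$ is finite. Take $\sigma$ and $\zeta$ with $\zeta(\Phi)+X^\sigma\ge x$ q.s.

(i) Here $X^\sigma=(H\cdot S)_T$. Put
\[
y_t=1-\sum_{s<t}\zeta_s,\qquad w_t=x-(H\cdot S)_t-\sum_{s<t}\zeta_s\Phi_s,\qquad \tau=\min\{t:y_t\Phi_t\ge w_t\}\wedge T .
\]
Since $y_T=\zeta_T$, we have $y_\tau\Phi_\tau\ge w_\tau$ q.s. On the event $\{t<\tau,\ y_{t+1}=0\}\in\cF_t$, the gains of $H$ after time $t$ are q.s.\ at least $w_t-y_t\Phi_t>0$. This event is therefore polar, and $y_\tau>0$ q.s. For $1\le t<\tau$ we have $\Phi_t<w_t/y_t$, and so
\[
\frac{w_{t+1}}{y_{t+1}}=\frac{w_t-\zeta_t\Phi_t-H_t\Delta S_{t+1}}{y_{t+1}}\ge\frac{w_t}{y_t}-\frac{H_t}{y_{t+1}}\Delta S_{t+1}.
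\]
Also $w_1/y_1=x-H_0\Delta S_1$. The process $H'_t=(H_t/y_{t+1})1_{\{t<\tau,\,y_{t+1}>0\}}$ is adapted, and summing gives $\Phi_\tau+(H'\cdot S)_T\ge x$ q.s.

(ii) Fix $p\in(0,1)$ and put $\lambda=T(1-p)$. Define
\[
u_t=p^T+\lambda\sum_{s\le t}\zeta_s(1-\Phi_s),\quad t=0,\dots,T,\qquad \tau=\min\{t\ge1:\ 1-\Phi_t\le u_t\}.
\]
We claim that $\tau\le T$ on every path. If not, then $u_t<1-\Phi_t\le1$ for all $t\ge1$. Hence $u_t-u_{t-1}\ge\lambda\zeta_tu_t$, and summing gives $\sum_tu_{t-1}/u_t\le T-\lambda=Tp$. But the inequality of arithmetic and geometric means gives $\sum_tu_{t-1}/u_t\ge T(u_0/u_T)^{1/T}>Tp$. This proves the claim.

It follows that $1-\Phi_\tau\le u_T=p^T+\lambda(1-\zeta(\Phi))$, and therefore
\[
\Phi_\tau+\lambda X^\sigma\ge1-p^T-T(1-p)(1-x)\quad\text{q.s.}
\]
Since $\lambda X^\sigma$ is an outcome, optimizing over $p$ gives \eqref{gap1}.

(iii) Let $\Omega_1=[0,1]$, allow all laws, and let the stock be constant. Put $\Phi_t=\omega_t$ and $g=T^{-1}\sum_t\omega_t-x$. There is no arbitrage, since $g$ takes both signs. The choice $\zeta_t=1/T$, $h=-1$ shows that $\lpi^*(\Phi)\ge x$. The Dirac mass at $(x,\dots,x)$ shows that $\lpi^*(\Phi)\le x$.

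Given $\tau\in\cT'$ and $\lambda\in\R$, it remains to find a path on which $\Phi_\tau-\lambda g\le1-f_T(1-x)$. For $\lambda<0$ the path $(0,\dots,0)$ works, as $f_T\le1$. For $\lambda>T$ the path $(1,\dots,1)$ works, as $f_T(v)\le Tv$. For $0\le\lambda\le T$ put $p=1-\lambda/T$ and $c_s=1-p^{T-s}$, with $0^0=1$. Let $t=\tau(c_1,\dots,c_T)$. On the path $(c_1,\dots,c_t,1,\dots,1)$ we still have $\tau=t$, and
\[
\Phi_\tau-\lambda g=1-p^{T-t}+(1-p)\sum_{s=1}^tp^{T-s}-\lambda(1-x)=1-p^T-T(1-p)(1-x).
\]
By \eqref{f}, this is at most $1-f_T(1-x)$.
\end{proof}

\section{Super-hedging duality}

The seller may react to the exercise once it has happened. A family $\sigma(1),\dots,\sigma(T)$ of strategies is \emph{non-anticipative} if its members have the same static part, and if $H_s(t)=H_s(t')$ and $\eta_s(t)=\eta_s(t')$ whenever $s<t\wedge t'$. Define
\[
\upi(\Phi)=\inf\{x\in\R:\ x+X^{\sigma(t)}\ge\Phi_t\text{ q.s.\ for all $t$, for some non-anticipative }\sigma(\cdot)\}.
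\]
For $\tau\in\cT'$, the pathwise substitution $\sigma(\tau)$ is a strategy, and $x+X^{\sigma(\tau)}\ge\Phi_\tau$ q.s. So for $M=0$ this is the price of \cite{BHZ}.

Following \cite{ADOT}, we include the holder's decisions in the state. Let $\bar\Omega_1=\Omega_1\times\{0,1\}$, write paths as $(\omega,\eps)$, and put $\theta=\min\{t:\eps_t=1\}\wedge T$. Let $\bar\cP_t(\omega,\eps)$ consist of all laws on $\bar\Omega_1$ whose first marginal lies in $\cP_t(\omega)$. With the same assets and the same $\varphi$, this is again a market as in Section \ref{s:not}. Denote its sets of measures by $\bar\cP$ and $\bar\cQ$.

\begin{theorem}\label{t:sup}
Assume SNA, and let each $\Phi_t$ be u.s.a. Then
\begin{equation}\label{supdual}
\upi(\Phi)=\sup_{\bar Q\in\bar\cQ}E_{\bar Q}[\Phi_\theta]\in(-\infty,\infty].
\end{equation}
If this price is finite, it is attained by a non-anticipative family of Borel strategies. If $M=0$, then moreover
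\begin{equation}\label{mix}
\upi(\Phi)=\inf_{h\in\R^e}\sup_{\tau\in\cT}\sup_{Q\in\cM}E_Q[\Phi_\tau-hg]=\sup\sum_{i=0}^ec_iE_{Q_i}[\Phi_{\tau_i}].
\end{equation}
The last supremum is over $Q_i\in\cM$, $\tau_i\in\cT$ and convex weights $c_0,\dots,c_e$ with $\sum_ic_iQ_i\in\cQ$.
\end{theorem}

For $M=0$, formula \eqref{supdual} is due to \cite{ADOT}. Under additional hypotheses, the first equality in \eqref{mix} is \cite[Theorem 3.1]{BHZ}, and the second is proved in \cite{BZ17} with no bound on the number of models.

\begin{proof}
\textbf{Step 1.} A universally measurable set is $\bar\cP$-polar if and only if all its $\eps$-sections are $\cP$-polar. Indeed, $P\otimes\delta_\eps\in\bar\cP$ for $P\in\cP$. Conversely, for $\bar P\in\bar\cP$ the measure $\bar P(\cdot\times\{\eps\})$ is bounded above by the product of the first marginals of the kernels $\bar P_t(\cdot,\eps)$, which belongs to $\cP$. Freezing $\eps$ in a strategy therefore shows that the enlarged market satisfies SNA.

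A non-anticipative family gives the strategy $\sigma(\theta)$ in the enlarged market. Conversely, a strategy in the enlarged market gives a non-anticipative family, where $\sigma(t)$ is obtained by setting $\eps_s=1_{\{s=t\}}$. Hence $-\upi(\Phi)$ is the sub-hedging price of the l.s.a.\ European claim $-\Phi_\theta$ in the enlarged market. Theorem \ref{t:sub} gives \eqref{supdual} and the Borel hedge.

\textbf{Step 2.} Let $M=0$. Applying \eqref{weak} to $\sigma(\tau)$ shows that the first term in \eqref{mix} is at least the second. The second is at least the third, because $\sum_ic_iE_{Q_i}[g]=0$. It remains to bound $E_{\bar Q}[\Phi_\theta]$ by the third term for each $\bar Q\in\bar\cQ$. We do this by the usual passage from behavioural to mixed strategies.

Write $\omega^t,\eps^t$ for the paths up to time $t$. Under $\bar Q$, let $\kappa_t(\omega^t,\eps^t)$ be the conditional law of $\omega_{t+1}$, and $q_t(\omega^t,\eps^{t-1})$ the conditional probability of $\eps_t=1$. Take Borel versions. For $u\in(0,1)^T$ define an adapted Borel process $\eps(u)$ recursively by
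\[
\eps_t(u)=1_{\{u_t\le q_t(\omega^t,\eps^{t-1}(u))\}}.
\]
Let $Q_u$ be the product of the kernels $\kappa_t(\omega^t,\eps^t(u))$, and let $\tau_u=\theta(\eps(u))\in\cT$. If $u$ is uniform and $\omega$ has conditional law $Q_u$, then $(\omega,\eps(u))$ has law $\bar Q$.

Choose $\bar P\in\bar\cP$ with $\bar Q\ll\bar P$. Then, $\bar Q$-a.s., $\kappa_t$ gives $\Delta S_{t+1}$ mean zero and is dominated by the first marginal of $\bar P_t$. Also $E_{\bar Q}[\varphi]<\infty$. Hence $Q_u\in\cM$ for almost every $u$, and
\[
\big(0,E_{\bar Q}[\Phi_\theta]\big)=\int\big(E_{Q_u}[g],E_{Q_u}[\Phi_{\tau_u}]\big)\,du .
\]
In finite dimensions, the mean of a random vector lies in the convex hull of any set that carries it. So the left side is a finite convex combination of points $(E_{Q_i}[g],E_{Q_i}[\Phi_{\tau_i}])$ with $Q_i\in\cM$ and $\tau_i\in\cT$. Now maximize $\sum_ic_iE_{Q_i}[\Phi_{\tau_i}]$ over $c\ge0$ subject to $\sum_ic_i=1$ and $\sum_ic_iE_{Q_i}[g]=0$. This linear program has $e+1$ equality constraints, so it has an optimizer with at most $e+1$ nonzero weights.
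\end{proof}

\begin{remark}\label{r:short}
Suppose that $N$ further American options, with u.s.a.\ payoffs $J^k$ and prices $\gamma_k$, may be sold. Enlarge by $\{0,1\}^N$ instead of $\{0,1\}$. Selling the $k$th option then means buying the l.s.a.\ European claim $\gamma_k-J^k_{\theta^k}$. Theorems \ref{t:sub}, \ref{t:ftap} and \ref{t:sup} apply to this enlarged market, with SNA understood there. Thus the FTAP and the dualities for the long and short positions considered in \cite{BZ19} also need no boundedness, continuity or compactness.
\end{remark}

\subsection{Comparison with the highest model price}

Let $M=0$ and put $\hat\pi(\Phi)=\sup_{Q\in\cQ}v_Q(\Phi)$. By \eqref{mix}, $\hat\pi(\Phi)\le\upi(\Phi)$, and \cite[Example 3.1]{BHZ} shows that the inequality can be strict.

\begin{theorem}\label{t:gap2}
Assume $M=0$ and NA$(\cP)$. Let $\Phi\ge0$ be adapted and u.s.a., and put $n=\min\{T,e+1\}$. Then $\upi(\Phi)\le n\hat\pi(\Phi)$. If also $\Phi\le1$, then
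\begin{equation}\label{gap2}
\upi(\Phi)\le f_n\big(\hat\pi(\Phi)\big)\le\hat\pi(\Phi)+(1-1/n)^n .
\end{equation}
For all $T$, $e$ and $v\in(0,1)$ there is a market with $0\le\Phi\le1$, $\hat\pi(\Phi)=v$ and $\upi(\Phi)=f_n(v)$. Hence all these bounds are best possible. If $T\ge e+1$, the number $e+1$ of models in \eqref{mix} cannot be lowered.
\end{theorem}

\begin{proof}
Take a mixture as in \eqref{mix} and let $Q=\sum_ic_iQ_i\in\cQ$. If $n=e+1$, let $\rho_1\le\dots\le\rho_n$ be the increasing rearrangement of $\tau_0,\dots,\tau_e$. Otherwise let $\rho_j=j$. These are stopping times, and
\[
\sum_ic_iE_{Q_i}[\Phi_{\tau_i}]\le E_Q\Big[\max_j\Phi_{\rho_j}\Big].
\]
Bounding the maximum by the sum gives $\upi(\Phi)\le n\hat\pi(\Phi)$.

For $\Phi\le1$, the bound \eqref{gap2} now follows from the inequality of \cite{HK}, of which we include a short proof. Fix $p\in(0,1)$ and put
\[
\mu_0=p^n,\qquad \mu_j=\mu_{j-1}\vee\Phi_{\rho_j},\qquad w_j=\frac{1-\mu_{j-1}/\mu_j}{n(1-p)} .
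\]
Since $\sum_j\mu_{j-1}/\mu_j\ge n(\mu_0/\mu_n)^{1/n}\ge np$, we have $\sum_jw_j\le1$. Exercising the fraction $w_j$ at time $\rho_j$, and the remainder at time $T$, defines some $\eta\in\cL$. Since $n(1-p)w_j\Phi_{\rho_j}=\mu_j-\mu_{j-1}$,
\[
\max_j\Phi_{\rho_j}\le\mu_n\le p^n+n(1-p)\eta(\Phi).
\]
Taking expectations and minimizing over $p$ proves \eqref{gap2}.

For sharpness we may assume $n\ge2$. We use the extremal martingale of \cite{HK}. Let $p=v^{1/(n-1)}$, $\Omega_1=\{0,1,2\}$, $S_0=1$ and $S_t=\omega_t$. Let $\cP_t(\omega)$ consist of all laws if $1\le t<n$ and $S_t=1$, and of $\delta_{S_t}$ otherwise. The European options are $1_{\{S_t=1\}}-p^{t-1}$ for $t=2,\dots,n$, together with $e-n+1$ zero payoffs. Put $\Phi_t=p^{n-t}1_{\{S_t=1\}}$ for $t\le n$, and $\Phi_t=0$ for $t>n$.

The set $\cQ$ has a single element $Q$. Under it, at each of the dates $2,\dots,n$, a stock still at $1$ stays there with probability $p$, and otherwise moves to $0$ or $2$ with equal probabilities. This measure charges every non-polar path, so NA$(\cP)$ holds. Up to time $n$ the process $\Phi$ is a $Q$-martingale, whence $\hat\pi(\Phi)=p^{n-1}=v$.

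Let $\ell$ be the last date $t\le n$ with $S_t=1$. Each $Q_k=Q(\cdot\,|\,\ell=k)$ lies in $\cM$. Using these $n$ models with $\tau_k=k$ in \eqref{mix} gives
\[
\upi(\Phi)\ge\sum_{k=1}^nQ(\ell=k)p^{n-k}=(n-1)(1-p)v+v=f_n(v).
\]
Finally, $f_n(v)/v\to n$ as $v\to0$. So the factor $n$ is optimal. If $k<n$ models sufficed in \eqref{mix}, the first paragraph would give the factor $k$, which is impossible.
\end{proof}

\section{Reduction to single models}

In this section we prove Proposition \ref{p:red}. A backward induction describes the feasible states and produces the measures $R^m$. A forward induction then selects a Borel hedge.

Call a correspondence from a Polish space to a Euclidean space \emph{regular} if the complement of its graph is a countable union of sets $B\times U$ with $B$ analytic and $U$ open. The properties we need are in Lemma \ref{l:reg}.

\subsection{Notation}

Put $G^{M+1}=\Phi$ and $b_{M+1}=\lambda$. We record all decisions about options in a vector $a=(a_0,\dots,a_T)$. Here $a_0=(h^+,h^-,b_1,\dots,b_{M+1})$, and for $t\ge1$ the entry $a_t^j$ is the number of units of $G^j$ exercised at time $t$. Let $A$ be the set of $a\ge0$ such that $\sum_{t\ge1}a^j_t=b_j$ for all $j$, and at most one of $a_1^{M+1},\dots,a_T^{M+1}$ is nonzero. The options pay the inner product $aY$, where $Y$ lists $g$, $-g$, zeros, and the $G^j_t$.

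Identify a position $z$ with $(x,a_0)$, which depends continuously on it. Then \eqref{feas} asks for $H$ and an adapted $A$-valued process $a$ starting at $a_0$ such that
\begin{equation}\label{feas2}
x+(H\cdot S)_T+aY\ge0 .
\end{equation}
Borel $H$ and $a$ correspond to a Borel $\sigma$ and $\tau\in\cT$. We shall use only the following facts: the entries of $Y$ are real-valued and l.s.a., $A$ is a closed (not necessarily convex) cone in the nonnegative orthant, and
\begin{equation}\label{proper}
|a|\le|a_0|\qquad\text{for }a\in A.
\end{equation}
Let $A_t$ be the projection of $A$ on $(a_0,\dots,a_t)$, and let $Z_t=\R\times A_t$. These cones are closed by \eqref{proper}. For $z\in Z_t$ and $r\in\R$, the state $z\oplus r$ is obtained by adding $r$ to the first coordinate.

\subsection{Martingale kernels}

For $\omega\in\Omega_t$, let $\cQ_t(\omega)$ be the set of $Q\in\kP(\Omega_1)$ that are dominated by an element of $\cP_t(\omega)$ and satisfy $E_Q[\Delta S_{t+1}(\omega,\cdot)]=0$. This set is convex, and the graph of $\cQ_t$ is analytic \cite[Lemma 4.8]{BN}. Put $V_T=\Omega$ and, recursively,
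\[
\cR_t(\omega)=\{Q\in\cQ_t(\omega):\ Q((V_{t+1})_\omega)=1\},\qquad V_t=\{\omega\in\Omega_t:\ \cR_t(\omega)\ne\emptyset\}.
\]
The sets $\cR_t(\omega)$ are convex. By (A1) in the appendix, $V_t$ and the graph of $\cR_t$ are analytic.

\begin{lemma}\label{l:ker}
\textup{(i)} If $Q=Q_0\otimes\dots\otimes Q_{T-1}\lll\cP$ is a martingale measure, then $Q_t(\omega)\in\cR_t(\omega)$ $Q$-a.s. In particular $V_0=\Omega_0$.

\textup{(ii)} Let $R_t$ be universally measurable kernels with $R_t(\omega)\in\cR_t(\omega)$ on $V_t$, and let $R=R_0\otimes\dots\otimes R_{T-1}$. Then $R$ gives each $V_t$ full measure, $R\lll\cP$, and the stocks are free of arbitrage under $R$.
\end{lemma}

\begin{proof}
(i) If $Q\ll P\in\cP$, then $Q_t(\omega)\ll P_t(\omega)$ $Q$-a.s., and so $Q_t(\omega)\in\cQ_t(\omega)$ $Q$-a.s. If $V_{t+1}$ has full measure, then $Q_t(\omega)\in\cR_t(\omega)$ $Q$-a.s., and so $V_t$ has full measure. The claim follows by backward induction. Such a $Q$ exists by (F1).

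(ii) The first claim follows by forward induction. Absolute continuity is a Borel relation, so $\{(\omega,Q,P):P\in\cP_t(\omega),\ Q\ll P\}$ is analytic. By (A1), there is a universally measurable selector $P_t$ of $\cP_t$ with $R_t\ll P_t$ on $V_t$. Then $R\ll P_0\otimes\dots\otimes P_{T-1}$. Finally, $S$ is an $R$-local martingale, and (F3) excludes arbitrage.
\end{proof}

\subsection{Backward induction}

Put
\[
C_T(\omega)=\{(x,a)\in Z_T:\ x+aY(\omega)\ge0\}.
\]
Given $C_{t+1}$, let $D_{t+1}(\omega,y)$ be the projection of $C_{t+1}(\omega,y)$ on $Z_t$, where $\omega\in\Omega_t$ and $y\in\Omega_1$. Let $W_t(\omega)$ be the set of $(z,H)\in Z_t\times\R^d$ such that
\begin{equation}\label{step}
z\oplus H\Delta S_{t+1}(\omega,y)\in D_{t+1}(\omega,y)
\end{equation}
holds for $Q$-almost every $y$, for every $Q\in\cR_t(\omega)$. Let $C_t(\omega)$ be the projection of $W_t(\omega)$ on $Z_t$. Note that $C_t(\omega)=Z_t$ for $\omega\notin V_t$.

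Given kernels $R^m_t$ as in Lemma \ref{l:ker}(ii), we define single-model versions of these sets on $V_t$. Put $C^m_T=C_T$, and let $D^m_{t+1}$ be the projection of $C^m_{t+1}$ on $Z_t$. Let $C_t^m(\omega)$ be the set of $z\in Z_t$ for which some $H$ satisfies \eqref{step}, with $D^m_{t+1}$ in place of $D_{t+1}$, for all $y$ outside an $R^m_t(\omega)$-null set. No measurability of $C^m_t$ will be needed. All these sets are cones, and $C_t\subset C_t^m$ on $V_t$.

\begin{lemma}\label{l:back}
The kernels $R^m_t$ can be chosen so that, for every $t$:
\begin{enumerate}
\item[(a)] $C_t$ is regular, and so are $D_{t+1}$ and $W_t$ if $t<T$;
\item[(b)] if $\omega\in V_t$ and $(x,0)\in C_t(\omega)$, then $x\ge0$;
\item[(c)] if $\omega\in V_t$, $m_i\to\infty$, $z_i\in C_t^{m_i}(\omega)$ and $z_i\to z$, then $z\in C_t(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a\ge0$ on $A$, the complement of the graph of $C_T$ is the union of $\Omega\times Z_T^c$ and of the sets
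\[
\{\omega:\ Y(\omega)<q\text{ in every coordinate}\}\times\{(x,a):\ x+aq<0\},
\]
where $q$ runs over the rational vectors. So $C_T$ is regular, and (b) and (c) are clear at time $T$.

Assume that the lemma holds at time $t+1$. By \eqref{proper}, a sequence in $Z_{t+1}$ whose projection on $Z_t$ converges has a convergent subsequence. Hence $D_{t+1}$ has closed values, and it is regular by Lemma \ref{l:reg}(ii). By \eqref{proper} again, (b) and (c) hold with $D_{t+1}$ and $D^m_{t+1}$ in place of $C_{t+1}$ and $C^m_{t+1}$. Write $\Delta$ for $\Delta S_{t+1}(\omega,\cdot)$.

\textbf{Step 1: countably many kernels suffice.} By Lemma \ref{l:reg}(iii), the set of $((\omega,y),(z,H))$ for which \eqref{step} fails has the form $\bigcup_{k\ge1}B_k\times U_k$, with $B_k\subset\Omega_{t+1}$ analytic and $U_k$ open. The set
\[
\Gamma_k=\{(\omega,Q):\ Q\in\cR_t(\omega),\ Q((B_k)_\omega)>0\}
\]
is analytic, and so is its projection $B_k'\subset V_t$. A countable union has positive measure exactly when one of its members does. Therefore
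\begin{equation}\label{W}
W_t(\omega)=(Z_t\times\R^d)\setminus\bigcup_{k:\ \omega\in B_k'}U_k ,
\end{equation}
and $W_t$ is regular.

By (A1), there are universally measurable kernels $Q_k$ with $Q_k(\omega)\in\cR_t(\omega)$ on $V_t$ and $(\omega,Q_k(\omega))\in\Gamma_k$ on $B_k'$. By \eqref{W}, for $\omega\in V_t$ and $z\in Z_t$,
\begin{equation}\label{detect}
(z,H)\in W_t(\omega)\quad\Longleftrightarrow\quad\text{\eqref{step} holds $Q_k(\omega)$-a.s.\ for every }k.
\end{equation}
Define $R^m_t=(Q_1+\dots+Q_m)/m$.

\textbf{Step 2: proof of (b).} If $((x,0),H)\in W_t(\omega)$ and $Q\in\cR_t(\omega)$, then $x+H\Delta\ge0$ $Q$-a.s., by (b) at time $t+1$. Taking expectations gives $x\ge0$.

\textbf{Step 3: proof of (c).} Let $H_i$ be a stock position that witnesses $z_i\in C^{m_i}_t(\omega)$. Put
\[
L=\{H\in\R^d:\ H\Delta=0\ \ Q_k(\omega)\text{-a.s.\ for every }k\}.
\]
After an orthogonal projection we may assume $H_i\in L^\perp$. For each $k$ and $Q_k(\omega)$-almost every $y$, we have $(\omega,y)\in V_{t+1}$ and
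\begin{equation}\label{seq}
z_i\oplus H_i\Delta(y)\in D^{m_i}_{t+1}(\omega,y)\qquad\text{for all $i$ with }m_i\ge k.
\end{equation}

Suppose that $(H_i)$ is unbounded. Along a subsequence, $|H_i|\to\infty$ and $H_i/|H_i|\to H\in L^\perp$ with $|H|=1$. Divide \eqref{seq} by $|H_i|$. By (c) at time $t+1$ we get $(H\Delta(y),0)\in D_{t+1}(\omega,y)$, and then (b) gives $H\Delta\ge0$ $Q_k(\omega)$-a.s. Since $\Delta$ has mean zero, $H\Delta=0$ $Q_k(\omega)$-a.s. This holds for every $k$, so $H\in L$, a contradiction.

Hence $H_i\to H$ along a subsequence. By \eqref{seq} and (c) at time $t+1$, the pair $(z,H)$ satisfies \eqref{step} $Q_k(\omega)$-a.s.\ for every $k$. By \eqref{detect}, $z\in C_t(\omega)$.

\textbf{Step 4: regularity of $C_t$.} For $\omega\in V_t$, property (c) and the inclusion $C_t\subset C^m_t$ show that $C_t(\omega)$ is closed. For $\omega\notin V_t$ it equals $Z_t$. Now apply Lemma \ref{l:reg}(ii) to $W_t$.
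\end{proof}

\subsection{Forward induction}

\begin{proof}[Proof of Proposition \ref{p:red}]
Let $R^m=R^m_0\otimes\dots\otimes R^m_{T-1}$. By Lemma \ref{l:ker}, $R^m\lll\cP$ and the stocks are free of arbitrage under $R^m$. Given $x$, $H$ and $a$, write
\[
\xi_t=(x+(H\cdot S)_t,a_0,\dots,a_t)
\]
for the state at time $t$.

If \eqref{feas2} holds $R^m$-a.s., then $\xi_T\in C^m_T$ $R^m$-a.s. Fubini's theorem and backward induction show that $\xi_t\in C^m_t$ outside an $R^m$-null set, for every $t$. So every $R^m$-feasible position belongs to $C^m_0$. By Lemma \ref{l:back}(c), the limit $z$ in the proposition belongs to $C_0$. It remains to hedge $z$ in a Borel way.

We construct Borel $H$ and $a$, and Borel sets $\Lambda_t\subset\Omega_t$, such that:
\begin{itemize}
\item $\xi_t(\omega)\in Z_t$ for all $\omega$, and $\xi_t(\omega)\in C_t(\omega)$ for $\omega\in\Lambda_t$;
\item $Q((\Lambda_{t+1})_\omega)=1$ whenever $\omega\in\Lambda_t$ and $Q\in\cR_t(\omega)$.
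\end{itemize}
Start with $\xi_0=z$ and $\Lambda_0=\Omega_0$. Given $\xi_t$ and $\Lambda_t$, the correspondence
\[
\omega\mapsto\{H\in\R^d:\ (\xi_t(\omega),H)\in W_t(\omega)\}
\]
is regular by Lemma \ref{l:reg}(iii), and its values on $\Lambda_t$ are nonempty. By Lemma \ref{l:reg}(iv), it has a Borel selector $H_t$ on $\Lambda_t$. Put $H_t=0$ elsewhere, and let $\xi'=\xi_t\oplus H_t\Delta S_{t+1}$. The set
\[
N=\{(\omega,y):\ \omega\in\Lambda_t,\ \xi'(\omega,y)\notin D_{t+1}(\omega,y)\}
\]
is analytic, and $Q(N_\omega)=0$ for all $\omega$ and all $Q\in\cR_t(\omega)$. By Lemma \ref{l:polar}, some Borel set $N'\supset N$ has the same property. Put $\Lambda_{t+1}=(\Lambda_t\times\Omega_1)\setminus N'$.

On $\Lambda_{t+1}$ we have $\xi'\in D_{t+1}$. So Lemma \ref{l:reg}(iii) and (iv) give a Borel $a_{t+1}$ with $(\xi',a_{t+1})\in C_{t+1}$ there. Off $\Lambda_{t+1}$, the same lemma gives a Borel $a_{t+1}$ with $(\xi',a_{t+1})\in Z_{t+1}$. This completes the construction.

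Inequality \eqref{feas2} holds on $\Lambda_T$. By Lemma \ref{l:ker}(i), $Q(\Lambda_T)=1$ for every martingale measure $Q\lll\cP$. By (F1), the complement of $\Lambda_T$ is polar.
\end{proof}

\appendix

\section{Borel selection}

We use the following classical results on Polish spaces $X$ and $X'$.
\begin{enumerate}
\item[(A1)] Analytic sets are universally measurable. They are stable under countable unions and intersections, and under Borel images and preimages. If $B\subset X\times X'$ is analytic, then $(x,Q)\mapsto Q(B_x)$ is u.s.a.\ on $X\times\kP(X')$, and $x\mapsto B_x$ has a universally measurable selector on the projection of $B$. See \cite[Chapter 7]{BS}.
\item[(A2)] (Novikov separation, \cite[Theorem 28.5]{Ke}.) If a Borel set is covered by countably many coanalytic sets, then it has a countable Borel partition each piece of which lies in one of them.
\item[(A3)] (First reflection theorem in dual form, \cite[Theorem 35.10]{Ke}.) Let $\mathfrak A$ be a family of subsets of $X$. Suppose that $\{w\in X':B_w\in\mathfrak A\}$ is coanalytic for every Polish $X'$ and every analytic $B\subset X'\times X$. Then every analytic set in $\mathfrak A$ is contained in a Borel set in $\mathfrak A$.
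\end{enumerate}

\begin{lemma}\label{l:reg}
Let $C$ be a correspondence from $X$ to $\R^n$.
\begin{enumerate}
\item[(i)] $C$ is regular if and only if its values are closed and $\{x:C(x)\cap K=\emptyset\}$ is analytic for every compact $K$.
\item[(ii)] If $C$ is regular and its projection $D$ on some of the coordinates has closed values, then $D$ is regular.
\item[(iii)] Let $C$ be regular, and let $\psi:X\times\R^l\to\R^n$ be Borel in the first variable and continuous in the second. Then $x\mapsto\{w:\psi(x,w)\in C(x)\}$ is regular.
\item[(iv)] If $C$ is regular and has nonempty values on a Borel set $\Lambda$, then it has a Borel selector on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $C$ is regular, write the complement of its graph as $\bigcup_kB_k\times U_k$.

(i) The values of a regular $C$ are closed. The set $C(x)$ misses $K$ if and only if there is a finite set $I$ with $K\subset\bigcup_{k\in I}U_k$ and $x\in\bigcap_{k\in I}B_k$. This is an analytic condition on $x$. For the converse, let $U_k$ run over the open balls with rational centre and radius, and put $B_k=\{x:C(x)\cap\overline{U_k}=\emptyset\}$.

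(ii) The set $D(x)$ misses $K$ if and only if $C(x)$ misses $K\times\{|w|\le r\}$ for every $r\in\mathbb N$. Apply (i).

(iii) Let $O_i$ run over the rational open balls of $\R^l$. The set $B_{ik}=\{x:\psi(x,\overline{O_i})\subset U_k\}$ is Borel. Indeed, it is the set where the infimum of $\operatorname{dist}(\psi(x,w),U_k^c)$ over a countable dense subset of $\overline{O_i}$ is positive. The complement of the new graph is $\bigcup_{i,k}(B_k\cap B_{ik})\times O_i$.

(iv) By (i), the sets $\{x:C(x)\cap K\ne\emptyset\}$ are coanalytic. As $K$ runs over the closed unit cubes with integer vertices, they cover $\Lambda$. By (A2), we can choose in a Borel way such a cube $K_0(x)$ that meets $C(x)$. On each of the countably many Borel sets where $K_r(x)$ is constant, apply (A2) to its $2^n$ closed dyadic subcubes. This gives a Borel choice of a subcube $K_{r+1}(x)$ that meets $C(x)$. The centres of the cubes $K_r(x)$ converge to a Borel function of $x$. The limit lies in $C(x)$, because $C(x)$ is closed.
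\end{proof}

\begin{lemma}\label{l:polar}
Let $\Gamma\subset\Omega_t\times\kP(\Omega_1)$ and $N\subset\Omega_{t+1}$ be analytic, with $Q(N_\omega)=0$ for all $(\omega,Q)\in\Gamma$. Then $N$ is contained in a Borel set with the same property.
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be the family of sets with this property, and let $B\subset X'\times\Omega_{t+1}$ be analytic. The set $\{w:B_w\notin\mathfrak A\}$ is the projection of
\[
\{(w,\omega,Q):\ (\omega,Q)\in\Gamma,\ Q(B_{(w,\omega)})>0\},
\]
which is analytic by (A1). Apply (A3).
\end{proof}

\end{document}
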